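# The Full Spanner Algebra over Repetitive Documents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular spanners can be evaluated directly on documents that are compressed by straight-line programs (SLPs). We study the full spanner algebra, which adds string equality and difference and is as expressive as first-order logic with factor equality. In general, its evaluation is intractable and its static analysis is undecidable. We prove that both obstacles disappear on repetitive documents. Our parameter is the *return number* $\rho$, the largest number of different words that lead from an occurrence of a factor to its next occurrence. It is at most three times the size $\gamma$ of a smallest string attractor, which lower-bounds the standard dictionary compressors.

Given any expression $P$ of the algebra and an SLP of size $s$ for a document of length $d$, we enumerate the result with constant delay after preprocessing time $O(s\log d)+f(|P|,\rho)\cdot(\gamma\log d)^{O(1)}$. Satisfiability, containment and equivalence are decidable over the documents with $\rho\le k$. The decidability result extends to infinite words, where it covers the Sturmian and Arnoux–Rauzy words. The attractor size cannot be replaced by the next smaller standard measure, the substring complexity $\delta$: for $\delta\le 21$, a fixed query is NP-hard and satisfiability is undecidable.

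## 1 Introduction

A *document spanner* [8] maps a string $D$ to a relation over its *spans*, which are intervals of positions. The *regular* spanners are those given by finite automata. Combining them by union, join, projection, string-equality selection and difference yields the *generalised core spanners*. Equality and difference together allow a query to speak about all occurrences of a string. For example, if $\mathrm{Eq}(x,y,x',y')$ says that the spans $[x,y\rangle$ and $[x',y'\rangle$ have the same content, then
$$x<y\ \wedge\ \forall x'\,\forall y'\,\big(\mathrm{Eq}(x,y,x',y')\to x'=x\big)$$
extracts the factors that occur only once. Maximal repeats, covers, and unbordered or primitive factors can be extracted in the same way.

Schmid and Schweikardt [26] showed that regular spanners can be evaluated on SLP-compressed documents without decompression, so that repetitive documents are cheap to query. We ask whether this principle extends to the whole algebra. The answer depends on how repetitiveness is measured.

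### 1.1 Repetitive Strings

A *string attractor* is a set of letter occurrences such that every factor has an occurrence containing one of them [15]. The size $\gamma$ of a smallest attractor is, up to constant factors, a lower bound on the size of SLPs, LZ77 parses, macro schemes and run-length Burrows–Wheeler transforms. Below $\gamma$ lies the *substring complexity* $\delta$ [16].

We use a third measure, which comes from combinatorics on words [7]. A *return word* of a factor leads from one of its occurrences to the next, and $\rho$ is the largest number of different return words of one factor. We show that $\rho\le3\gamma$. Bounded $\rho$ is a much weaker condition than bounded $\gamma$, since it admits documents whose smallest SLP has size $d^{\Omega(1)}$.

### 1.2 Spanner Evaluation

For regular spanners on SLPs, the logarithmic delay of [26] was improved to constant delay by Muñoz and Riveros [22]. Later work treats document editing [27], forests [19], ranked enumeration [18] and direct access [21]. These results concern queries definable in monadic second-order logic (MSO), which cannot express string equality.

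With string equality, evaluation is W[1]-hard in the size of the query even without compression [10], and containment is undecidable [9]. With difference as well, one obtains the logic FC with regular constraints, for which model checking is PSPACE-complete and satisfiability is undecidable [11]. Known tractable cases, such as formulas of bounded width [11] and refl-spanners [28], restrict the query. We leave the query unrestricted and restrict the document, as Courcelle's theorem [6] does for graphs.

The closest results of this kind concern special families of infinite words. First-order properties are decidable for each automatic sequence [4, 29], and for the class of Sturmian words by a theorem of Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit [12]. Both results allow addition of positions, which our logic lacks. They rely on a numeration system that comes with the word. We have to extract one from an arbitrary given document.

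### 1.3 Our Contribution

For all generalised core spanners $P$, we prove the following.

1. **Evaluation** (Theorem 7.1). Non-emptiness, model checking and counting take time $O(s\log d)+f(|P|,\rho)\cdot(\gamma\log d)^c$, for an absolute constant $c$. After the same preprocessing time, the result can be enumerated with delay linear in the number of output variables. For bounded $\gamma$, all work after the initial processing of the SLP takes polylogarithmic time.
2. **Static analysis** (Theorems 8.1 and 8.3). Satisfiability, containment and equivalence are decidable over the documents with $\rho\le k$, and over those with $\gamma\le k$. The first-order theory of the aperiodic infinite words with $\rho\le k$ is also decidable.
3. **Lower bounds** (Theorem 9.1). Neither (1) nor (2) holds with $\delta$ as the parameter, assuming $\mathrm P\ne\mathrm{NP}$ for (1).

As a by-product of (1), finding a smallest string attractor is fixed-parameter tractable in its size. Result (2) contains Makanin's theorem on word equations as a special case.

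These results classify complexity and do not give practical algorithms. Our function $f$ is non-elementary, as in Courcelle's theorem, and natural-language text has a large return number. By (3), some restriction on the documents is unavoidable.

### 1.4 Technical Approach

We cut the document at every occurrence of a pair $ab$ of distinct letters. This leaves two smaller objects, the list of distinct pieces and the sequence of their names, and we decompose both recursively. If $\rho$ is bounded, then every list in the resulting tree has bounded size. Equal factors are cut in the same way, so a factor equality reduces to factor equalities in the two children. Hence a tree automaton can check it, and the closure properties of automata take care of quantifiers and negation.

Renaming return words is Durand's derivation [7]. Treating all occurrences of a pair alike, directly on a grammar, is the idea of Jeż's recompression [14]. Passing from automata for atoms to first-order logic is the standard method for uniformly automatic classes [1, 5]. The new ingredients are the two-sided recursion, the bounds on its width and size, and the composition lemma.

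### 1.5 Organisation

Sections 2–4 fix notation. Section 5 constructs the decompositions and Section 6 the automata. Sections 7, 8 and 9 prove the three results. Three auxiliary proofs are given in the appendix.

## 2 Basic Definitions

Let $[n]=\{1,\dots,n\}$. The *positions* of a word $w$ are the boundaries $0,\dots,|w|$ between its letters, and $w[i,j\rangle$ is the factor between positions $i\le j$. An *occurrence* of $u$ is a position $i$ with $w[i,i+|u|\rangle=u$. Throughout, $\Sigma$ is a fixed alphabet and $D\in\Sigma^+$ is the document. Its length is $d$, and in running times we assume $d\ge2$. We use a RAM with words of $\Theta(\log d)$ bits.

Tree automata are deterministic and bottom-up. Their languages are effectively closed under Boolean operations and projection, and their emptiness is decidable. We also use Büchi's theorem that every Presburger-definable relation is accepted by a computable finite automaton reading the binary expansions of its arguments in parallel [4].

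## 3 Document Spanners

A *formula* is a first-order formula whose variables range over the positions of $D$. Its atoms are

- $L(x,y)$ for a regular language $L$, which says that $x\le y$ and $D[x,y\rangle\in L$;
- $\mathrm{Eq}(x,y,x',y')$, which says that $x\le y$, $x'\le y'$ and $D[x,y\rangle=D[x',y'\rangle$.

The order, and hence the first and last position, are definable from $\Sigma^*(x,y)$. The following correspondence is essentially from [11].

**Proposition 3.1.** *Every generalised core spanner with span variables $\mathcal X$ effectively translates into a formula with $2|\mathcal X|$ free variables. Every sentence effectively translates into a Boolean generalised core spanner.*

*Proof.* Replace each span variable by its two endpoints. For a regular spanner, take the disjunction over all orderings of the endpoints and all choices of automaton states at them. Each disjunct is a conjunction of atoms $L(x,y)$. Union, join, projection, selection and difference become $\vee$, $\wedge$, $\exists$, $\mathrm{Eq}$ and $\wedge\neg$.

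Conversely, represent positions by empty spans. Then $L(x,y)$ is a regular spanner, and $\mathrm{Eq}$ is a projection of an equality selection on a regular spanner. Negation is the difference from the spanner of all tuples of empty spans. ∎

If span variables may be undefined, we treat each possible domain separately.

## 4 SLP-Compressed Documents

An SLP is a context-free grammar in Chomsky normal form that generates exactly one word. Let $s$ be the size of the given SLP for $D$, and let $z$ be the number of LZ77 phrases of $D$. The measure $\delta(D)$ is the maximum over $\ell\ge1$ of the number of distinct factors of length $\ell$, divided by $\ell$.

**Fact 4.1.**

(a) *We have $\delta\le\gamma=O(\min\{s,z\})$ and $z=O(\gamma\log^2d)$* [15, 16].

(b) *In time $O(s\log d)$ one can compute a run-length grammar for $D$ of size $O(z\log d)$* [13, Theorem 2], *and hence an SLP of size $O(\gamma\log^4d)$.*

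(c) *Equality of factors of SLP-compressed words, given by their endpoints, can be tested in polynomial time* [17, 23].

Let $i<j$ be consecutive occurrences of a non-empty word $u$ in $w$. Then $w[i,j\rangle$ is a *return word* of $u$, and $w[i,j+|u|\rangle$ is the corresponding *complete return word*. For fixed $u$, each determines the other. The *return number* $\rho(w)$ is the maximum, over all $u$, of the number of distinct return words of $u$.

**Lemma 4.2.** $\rho(D)\le3\gamma(D)$.

**Proposition 4.3.** *Over a seven-letter alphabet, there are constants $k$ and $\epsilon>0$ such that, for infinitely many $d$, at least $2^{d^\epsilon}$ documents of length $d$ have return number at most $k$.*

By counting, most of these documents have no SLP of size $o(d^\epsilon/\log d)$.

## 5 Decomposing a Document

### 5.1 Splitting Dictionaries

Let $a\ne b$ be letters. Cutting a word $W$ in the middle of every occurrence of $ab$ gives a factorisation $W=P_0P_1\cdots P_n$ into *pieces*. The *inner* pieces $P_1,\dots,P_{n-1}$ begin with $b$ and end with $a$. In particular, any two cuts are at distance at least 2.

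A *$K$-dictionary* is a list of at most $K$ pairwise distinct, possibly empty, words over $[K]$. We assume $\Sigma\subseteq[K]$. To *split* a dictionary at $ab$, we cut all its words.

- The *lower dictionary* lists the distinct pieces. Let $\sigma$ be the morphism that maps $i$ to the $i$-th word of this list.
- If $W$ has at least one cut, its *inner word* $U$ is the sequence of the indices of $P_1,\dots,P_{n-1}$, so that $W=P_0\,\sigma(U)\,P_n$. The *upper dictionary* lists the distinct inner words.

The *recipe* of a word without cuts is its index in the lower dictionary. The recipe of any other word consists of the indices of $P_0$, $U$ and $P_n$.

**Example 5.1.** Splitting $(\mathtt{abaababaabaab})$ at $\mathtt{ab}$ gives $\mathtt{a|baa|ba|baa|baa|b}$. The lower dictionary is $(\mathtt a,\mathtt{baa},\mathtt{ba},\mathtt b)$, the upper dictionary is $(2322)$, and the recipe is $\langle1,1,4\rangle$.

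**Definition 5.2.** A *$K$-decomposition* is a finite binary tree with a $K$-dictionary at each node, subject to two conditions.

- At a leaf, every word is a power of a single letter.
- An inner node has a pair $ab$ with $a\ne b$. The dictionary of its *lower child* contains all pieces of its words, and that of its *upper child* contains all their inner words.

It is a decomposition *of $D$* if the root dictionary is $(D)$.

A *greedy* decomposition starts from $(D)$. Whenever some $ab$ with $a\ne b$ occurs in the dictionary of a node, it picks any such pair and attaches exactly the lower and the upper dictionary as children.

Each letter in use at a node has an *expansion* in $\Sigma^+$. At the root, $\exp(c)=c$. A lower child inherits the expansions of its parent, and at an upper child the letter $i$ expands to $\exp(\sigma(i))$.

### 5.2 Technical Lemmas

For the rest of this section, let $k\ge2$ be an upper bound on $\rho(D)$ and on the number of distinct letters in $D$.

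**Lemma 5.3.** *Every greedy decomposition of $D$ is a $2k^3$-decomposition of depth $O(k^2\log d)$.*

*Proof.* Let $F$ be a word and $C$ a set of two-letter words. The *segments* of $(F,C)$ are obtained by cutting $F$ in the middle of every occurrence of a word from $C$. We assign a pair $(F_v,C_v)$ to each node $v$ such that

1. $F_v$ has at most $k$ distinct letters and $\rho(F_v)\le k$;
2. up to renaming letters, every non-empty word at $v$ is a segment of $(F_v,C_v)$.

The root gets $(D,\emptyset)$. Suppose that $v$ has the pair $(F,C)$ and is split at $ab$. Since $ab$ occurs inside a segment, $ab\notin C$. The lower child gets $(F,C\cup\{ab\})$, which clearly satisfies both conditions.

For the upper child, let $F'$ be the inner word of $F$ itself. Its letters name the inner pieces $P$ of $F$. For each of them, $aPb$ is a complete return word of $ab$, so $F'$ has at most $k$ letters. The occurrences of a factor $X$ in $F'$ correspond exactly to the occurrences of $a\,\sigma(X)\,b$ in $F$, where $\sigma$ replaces names by pieces. Distinct return words of $X$ give distinct return words of $a\,\sigma(X)\,b$. Hence $\rho(F')\le\rho(F)$.

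Call a letter of $F'$ *dirty* if its piece contains a word from $C$. Let $C'$ consist of the two-letter words over the letters of $F'$ that contain a dirty letter. Consider a segment $W$ of $(F,C)$ with a non-empty inner word. Its inner pieces are consecutive inner pieces of $F$, and none is dirty. Each end of $W$ is either an end of $F$, or a $C$-cut that lies strictly inside a piece of $F$, because $ab\notin C$. So each of the two pieces of $F$ next to the inner pieces of $W$ is dirty, or is the first or last piece of $F$. Thus the inner word of $W$ is a segment of $(F',C')$, and we give this pair to the upper child.

It remains to count the distinct segments of a pair $(F,C)$ satisfying (1). Every segment except the first begins in the middle of an occurrence of some $xy\in C$. Unless this is the last occurrence of $xy$, the complete return word that starts there contains the segment and the letter after it, and so determines the segment. Including the empty word, a dictionary therefore has at most $2+k^2(k+1)\le2k^3$ words.

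A step to an upper child at least halves $|F_v|$. A step to a lower child enlarges $C_v$, which can happen at most $k^2$ times in a row. This bounds the depth. ∎

The expansions of the letters of $F_v$ occupy consecutive intervals of $D$. For a word $X$ with $|X|\ge3$, let $X^\circ$ be $X$ without its first and last letter.

**Lemma 5.4.** *Let $X$ be a factor of $F_v$ with $|X|\ge3$. In every occurrence of $\exp(X)$ in $D$, the part corresponding to $X^\circ$ is the expansion of an occurrence of $X^\circ$ in $F_v$.*

*Proof.* This is trivial for $F_v=D$. Suppose it holds for $F$, and let $X$ be a factor of the inner word $F'$. An occurrence of $\exp(X)$ yields an aligned occurrence of $\sigma(X)^\circ$ in $F$. Inner pieces have length at least 2, begin with $b$ and end with $a$. So $\sigma(X)^\circ$ contains $a\,\sigma(X^\circ)\,b$ at the corresponding place, which gives the required occurrence of $X^\circ$ in $F'$. ∎

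The depth bound alone would allow a tree far larger than the SLP. The next lemma excludes this.

**Lemma 5.5.** *Every greedy decomposition of $D$ has at most $2^{O(k)}\gamma\log^2d$ nodes.*

*Proof.* Call a node $v$ *big* if one of its words has a non-empty factor $X$ with $|\exp(X)|\ge12\lambda$, where $\lambda$ is the largest expansion length of a letter of $X$.

*Nodes that are not big.* In any factor of a word of such a node, a letter of largest expansion length occurs at most 11 times. By induction on the number of distinct letters, all its words are shorter than $12^k$. Consider the sum of $|W|-1$ over the non-empty words of a dictionary. The sums of the two children add up to less than the sum of their parent. Hence the subtree of such a node has at most $2k^3\cdot12^k$ inner nodes.

*Big nodes.* Fix a smallest attractor. For a big node $v$ with witness $X$, choose an occurrence $D[\alpha,\beta\rangle$ of $\exp(X)$ that contains an attractor letter, and let $p$ be the position just before that letter. Then $\beta-p\ge6\lambda$ or $p-\alpha\ge6\lambda$.

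In the first case, let $R$ be the largest power of two with $R\le\beta-\lambda-p$, and let $J_v=[p+R/2,\;p+R]$. Since $R>5\lambda/2$, the interval $J_v$ has length greater than $\lambda$ and lies within $[\alpha+\lambda,\beta-\lambda]$. In the second case, define $J_v$ symmetrically to the left of $p$. By Lemma 5.4,

(i) $J_v$ lies within the expansion of an occurrence of $X^\circ$ in $F_v$;

(ii) the interior of $J_v$ contains a boundary between two letters of $F_v$.

Suppose that $J_v=J_{v'}$ for big nodes $v,v'$, neither of which is an ancestor of the other. Let their lowest common ancestor $u$ be split at $ab$, with $v$ in its upper and $v'$ in its lower subtree. Every boundary between two letters of $F_v$ is an $ab$-cut of $F_u$. So by (ii), the interior of $J_v$ contains an $ab$-cut of $F_u$. On the other hand, every word at $v'$, written in the letters of $F_u$, is a factor of a piece and does not contain $ab$. By (i), the interior of $J_{v'}$ contains no such cut. This is a contradiction.

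There are at most $2\gamma(\log d+1)$ possible intervals. Hence there are at most this many big nodes without big proper descendants. The paths from the root to these nodes contain all big nodes and have $O(k^2\gamma\log^2d)$ nodes in total. Each subtree hanging off these paths has $2^{O(k)}$ nodes. ∎

**Lemma 5.6.** *From an SLP for $D$, one can compute the shape of a greedy decomposition, its pairs and recipes, the letters and exponents at its leaves, and the expansion lengths of all letters in use, in time $2^{O(k)}s^{O(1)}$. The algorithm need not know $k$.*

## 6 From Formulas to Tree Automata

### 6.1 Encoding Decompositions and Positions

We encode a $K$-decomposition as a tree over a finite alphabet. An inner node is labelled by its pair and the recipes of its words. A leaf with dictionary $(c_1^{n_1},c_2^{n_2},\dots)$ is replaced by a chain of nodes. Each chain node carries the letters $c_1,c_2,\dots$ and one binary digit of each $n_j$. These labels determine all dictionaries bottom-up.

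A *point* of a dictionary is either $\bot$, or a pair $(W,p)$ of one of its words and a position of that word. The *code* of a point assigns a *mark* from a finite set to every node of the subtree.

- The code of $\bot$ marks every node with $\bot$.
- At a leaf, each chain node is marked with the index of $W$ and one binary digit of $p$.
- At an inner node, let $W=P_0\cdots P_n$, and let $i\le n$ be maximal with $|P_0\cdots P_{i-1}|\le p$. The mark consists of the index of $W$ and a flag telling whether $i\ge1$. The lower subtree gets the code of the point $(P_i,\;p-|P_0\cdots P_{i-1}|)$. The upper subtree gets the code of $(U,i-1)$ if $i\ge1$, where $U$ is the inner word, and the code of $\bot$ otherwise.

Let the *value* of $(W,p)$ be $|\exp(W[0,p\rangle)|$, and let the value of $\bot$ be 0. At an inner node, the value of a point is the sum of the values of its lower and upper points, plus $|\exp(P_0)|$ if $i\ge1$. At a leaf with $W=c^n$, the value is $p\cdot|\exp(c)|$, which is a sum over the digits of $p$. This gives the following.

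**Observation 6.1.** *There are weights $\omega(v,\mu)\in\mathbb N$, for all nodes $v$ and marks $\mu$, such that every position $p$ of $D$ equals the total weight of its code. They can be read off from the data of Lemma 5.6.*

### 6.2 Profiles

Fix $K$, a number $m$ of variables, and a finite monoid $M$. We choose $M$ so that it recognises the languages in the given formula, as well as the languages $[K]^*u[K]^*$ with $|u|\le2$.

Consider a dictionary with $m$ points. Its *anchors* are those points that are not $\bot$, and both ends of each of its words. A *term* is an anchor together with an offset from $\{-4,\dots,4\}$. It denotes the shifted position in the same word, and it is undefined if no such position exists. The *profile* records:

- the number of words, and which points are $\bot$;
- for each term, whether it is defined, in which word it lies, and which letter follows it, if any;
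- for each two terms in the same word, their order, and the image of the factor between them under every morphism $[K]^*\to M$;
- for each two such pairs of terms, whether the two factors are equal.

There are only finitely many profiles.

**Lemma 6.2 (Composition).** *At an inner node of a $K$-decomposition with $m$ points, the profile can be computed from the node's label, its marks, and the profiles of its children.*

*Proof.* A word without cuts is a word of the lower dictionary, so everything about its terms is recorded there. Let $W=P_0\cdots P_n$ have $n\ge1$ cuts and inner word $U$. Cut $i$ separates $P_{i-1}$ from $P_i$ and corresponds to position $i-1$ of $U$. A piece *touches* the positions inside it and at its two ends.

*Claim.* For a term $\tau$ whose anchor lies in $W$, we can determine whether $\tau$ is defined. For each piece $P_i$ touching $\tau$, we can also determine

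(a) its index, and a term of the lower child that denotes $\tau$ as a position of $P_i$;

(b) which of the cuts $i$ and $i+1$ exist, and terms of the upper child that denote them.

The anchor of $\tau$ is a lower anchor in some piece $P_j$. Moreover, cut $j$ is an upper anchor, or cut 1 if $j=0$. Walk from the anchor to $\tau$, which takes at most four steps. The lower profile tells us when we reach an end of the current piece. The index of the adjacent piece is a letter of $U$, recorded in the upper profile, or it is given by the recipe if we are at an end of $U$. In the new piece we continue from one of its ends, which is a lower anchor.

Cuts are at least 2 apart, and the anchor lies strictly before cut $j+1$ if that cut exists. So only pieces $P_i$ with $j-3\le i\le j+2$ can touch $\tau$. All cuts we need are therefore within offset 3 of the upper anchor. This proves the claim.

The letter after $\tau$ is found in the rightmost piece touching $\tau$. To compare two terms, we compare these pieces by means of the upper terms, and break ties by means of the lower terms.

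Now let $\tau<\tau'$. Let $P_i$ be the rightmost piece touching $\tau$, and let $P_{i'}$ be the leftmost piece touching $\tau'$. If $i=i'$, then the factor between $\tau$ and $\tau'$ contains no $ab$ and lies between two lower terms. Otherwise it equals
$$Y\cdot\sigma(X)\cdot Z.\tag{1}$$
Here $Y$ is the suffix of $P_i$ from $\tau$, $X$ is the factor of $U$ between cuts $i+1$ and $i'$, and $Z$ is the prefix of $P_{i'}$ up to $\tau'$. By the claim, $Y$ and $Z$ lie between lower terms, and $X$ lies between upper terms.

The image of (1) under a morphism $\eta$ is $\eta(Y)\,\eta'(X)\,\eta(Z)$, where $\eta'(c)=\eta(\sigma(c))$. The lower profile contains $\eta(Y)$, $\eta(Z)$ and all the $\eta'(c)$. The upper profile contains $\eta'(X)$.

Finally, the cuts strictly inside a factor are exactly its own occurrences of $ab$. Since the lower words are pairwise distinct, the triple $(Y,X,Z)$ depends only on the content of the factor. Hence two non-empty factors are equal if and only if either both have no cut and are equal as factors of lower words, or both have the form (1) with the same $Y$, $X$ and $Z$. The profiles of the children record all these equalities. ∎

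**Theorem 6.3.** *From $K$ and a formula $\varphi(x_1,\dots,x_m)$, one can compute a tree automaton that accepts a labelled tree with $m$ markings if and only if*

- *the tree encodes a $K$-decomposition of some document $D$, and*
- *the markings are the codes of positions $p_1,\dots,p_m$ with $D\models\varphi(p_1,\dots,p_m)$.*

*Proof.* We first construct an automaton that checks that the tree and the markings are valid, and computes all profiles.

At a leaf, all words are powers of single letters, and the image of $c^n$ in $M$ is ultimately periodic in $n$. So once the letters and word indices are fixed, validity and every entry of the profile are Presburger conditions on the exponents and positions. By Büchi's theorem, they can be evaluated along the chain.

At an inner node, assume that both subtrees are valid. The recipes describe the true cutting at $ab$ exactly if the following hold:

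- all indices they use exist, and no piece they use contains $ab$;
- in a word with cuts, the first piece ends with $a$ and the last piece begins with $b$;
- every letter of an inner word they use names a piece that begins with $b$ and ends with $a$.

By the choice of $M$, these conditions can be read from the profiles of the children.

A mark and the two points below it come from a point of the parent exactly if all three are $\bot$, or the mark names a word $W=P_0\cdots P_n$ and one of the following holds:

- the flag says $i=0$, the upper point is $\bot$, and the lower point lies in $P_0$;
- the flag says $i\ge1$, $W$ has a cut, the upper point lies in the inner word of $W$, and the lower point lies in the piece named by the next letter, or in $P_n$ if there is no next letter.

In both cases, the lower point may be the right end of its piece only if $i=n$. These conditions can also be read from the profiles.

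Lemma 6.2 now gives the profile of the node; its proof needs only that the words of the lower child are distinct. From this profile, the automaton checks that the node's own words are distinct. At the root, it checks that there is a single word and that it lies in $\Sigma^+$.

The root profile determines the truth of every atom. For Boolean connectives, we take products and complements relative to the valid inputs. For an existential quantifier, we project away one marking and determinise. ∎

## 7 Evaluation and Enumeration

**Theorem 7.1.** *There are a computable function $f$ and an absolute constant $c$ with the following property. Given a generalised core spanner $P$ with variables $\mathcal X$ and an SLP of size $s$ for $D$, non-emptiness, model checking and computing $|P(D)|$ can be done in time*
$$O(s\log d)+f(|P|,\rho(D))\cdot(\gamma(D)\log d)^c .$$
*After a preprocessing within the same bound, $P(D)$ can be enumerated without repetitions with delay $O(1+|\mathcal X|)$.*

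*Proof.* By Fact 4.1(b), we may replace the SLP by one of size $O(\gamma\log^4d)$. Compute a greedy decomposition by Lemma 5.6, and let $K$ bound $|\Sigma|$ and its dictionary sizes. With $k=\max\{2,|\Sigma|,\rho(D)\}$, we can take $K\le2k^3$, and the encoded tree has $2^{O(k)}\gamma\log^3d$ nodes. Let $\mathcal A$ be the automaton of Theorem 6.3 for the formula of $P$, which has $m=2|\mathcal X|$ free variables. For model checking, compute the codes of the given positions, as in the proof of Lemma 5.6, and run $\mathcal A$.

*A circuit for the result.* For a node $v$ and a state $q$, consider the $m$-tuples of markings of the subtree at $v$ on which $\mathcal A$ reaches $q$. Let $S(v,q)$ be the multiset of their weight vectors in $\mathbb N^m$. If $v$ has children $v'$ and $v''$, then
$$S(v,q)=\biguplus\ \big(\{\omega(v,\bar\mu)\}+S(v',q')+S(v'',q'')\big).$$
The union ranges over all tuples $\bar\mu$ of marks and all states $q',q''$ that lead to $q$, and $+$ forms all pairwise sums. Chain nodes are treated analogously.

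Codes are unique and $\mathcal A$ is deterministic. So by Observation 6.1, the union over the accepting states at the root contains each tuple of $P(D)$ exactly once. This gives a circuit of size linear in the tree. After deleting empty and unused gates, we obtain non-emptiness and $|P(D)|$ bottom-up.

*Enumeration.* Make all gates binary and fold constants. An *operand* is then a vector, optionally added to a gate. Every gate is either the union of two operands or the sum of two gates. Let $H$ be the number of gates.

We perform a depth-first search whose states consist of a vector and a persistent stack $L$ of gates. It starts from the output operand.

- If $L$ is empty, the vector is a result.
- If the top of $L$ is a sum gate, replace it by its two arguments.
- If the top is a union gate, pop it and branch on its two operands. Each branch adds the operand's vector and pushes its gate, if there is one.

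Each step takes time $O(1+m)$, and each result is found exactly once. The arguments of a sum gate belong to disjoint subtrees, so no gate is processed twice along a branch.

We claim that the search tree below a state with stack $L$ and $N$ results has at most $4N-|L|-3$ nodes. This holds if $L$ is empty. A sum step adds one node and increases $|L|$ by one, which preserves the bound. A union step has two children whose stacks have size at least $|L|-1$, which gives at most
$$1+4N-2(|L|-1)-6\le4N-|L|-3$$
nodes.

Any stretch of the search consists of complete subtrees and at most $H$ further nodes. So any $4n+H$ consecutive steps find at least $n$ results.

A buffer turns this into a worst-case bound, as in [30]. During the preprocessing, fill a queue with $H+2$ results, or with all results if there are fewer. After each output, advance the search by four steps, pausing when the queue is full. If the queue was last full $n$ outputs ago and the search has not ended, then at least $n-1-H/4$ results have been found since. Hence the queue is not empty. ∎

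The property $\gamma(D)\le k$ is expressed by a sentence: there are $k$ letter occurrences such that every non-empty factor has an occurrence containing one of them. This observation was used for automatic sequences in [25]. Deciding the property is NP-complete when $k$ is part of the input [15].

**Corollary 7.2.** *Whether $\gamma(D)\le k$ can be decided in time $O(s\log d)+f'(k)\log^{O(1)}d$ for a computable function $f'$. If so, an attractor of size at most $k$ can be found within the same bound.*

*Proof.* Enumerate the formula obtained by leaving the $k$ positions free, and stop at the first result. If $\gamma\le k$, then $\rho\le3k$, so Theorem 7.1 bounds the running time. Reject if this bound is exceeded. ∎

## 8 Static Analysis

**Theorem 8.1.** *Given $k$ and generalised core spanners $P$ and $P'$, it is decidable whether $P(D)\ne\emptyset$ for some $D$ with $\rho(D)\le k$, and whether $P(D)\subseteq P'(D)$ for all such $D$. The same holds with $\gamma$ in place of $\rho$.*

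*Proof.* The property $\rho\le k$ is expressed by a sentence, saying that no factor has $k+1$ pairwise different return words. By Proposition 3.1, each question therefore asks whether a certain sentence $\psi$ has a model, where $\psi$ includes the conjunct $\rho\le k$ or $\gamma\le k$.

By Lemmas 4.2 and 5.3, every model of $\psi$ has a $K$-decomposition for $K=2\max\{2,|\Sigma|,3k\}^3$. So $\psi$ has a model if and only if the automaton of Theorem 6.3 accepts some tree. ∎

**Remark 8.2.** Plandowski and Rytter [24] showed that in a length-minimal solution of a word equation $U=V$, every factor of the solution word has an occurrence touching a boundary between the images of the symbols of $U$ or $V$. That word therefore has $\gamma=O(|UV|)$. Being a solution word is expressed by a sentence. Thus Theorem 8.1 implies Makanin's theorem [20] that solvability of word equations is decidable.

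Formulas and the return number are defined in the same way for infinite words. An infinite word is *aperiodic* if it is not ultimately periodic.

**Theorem 8.3.** *Given $k$ and a sentence $\varphi$, it is decidable whether some aperiodic infinite word over $\Sigma$ with return number at most $k$ satisfies $\varphi$.*

*Proof.* Assume $k\ge\max\{2,|\Sigma|\}$, and let $K=2k^3$. A *comb* is an infinite path $v_0,v_1,\dots$ of inner nodes, where $v_{i+1}$ is the upper child of $v_i$. Each $v_i$ has a pair $a_ib_i$, a finite lower subtree, and a single recipe, whose last piece is the one-letter word $b_i$. The $n$-th *truncation* replaces the subtree at $v_n$ by a leaf with dictionary $(\varepsilon)$. The comb is *valid* if all its truncations with $n\ge1$ are $K$-decompositions of documents.

In a valid comb, inner pieces at $v_i$ begin with $b_i$ and have length at least 2. By downward induction along the path, the document of each truncation is a proper prefix of the next. So a valid comb defines an infinite word.

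Every aperiodic word $x_0$ with $\rho(x_0)\le k$ arises in this way. Given an aperiodic $x_i$, choose a pair $a_ib_i$ of distinct letters that occurs infinitely often. Cutting gives $x_i=P^{(i)}\sigma_i(x_{i+1})$. The word $x_{i+1}$ is aperiodic, and as in Lemma 5.3 it has at most $k$ letters and return number at most $k$. Take a prefix of $x_i$ that ends with $a_ib_i$ and contains all distinct inner pieces. Decompose it greedily, beginning with $a_ib_i$, and use the resulting lower subtree at $v_i$. The truncations of this comb describe prefixes of $x_0$.

Now fix a valid comb. The upper point of a position is $\bot$ or a strictly smaller position. So each position has the same code in all sufficiently long truncations, and this code is $\bot$ outside a finite set. Conversely, a finite marking that is a code in all sufficiently long truncations denotes the same position in each, by Observation 6.1.

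An atom holds in the infinite word if and only if its automaton accepts all sufficiently long truncations. Hence validity, codes and atoms are MSO-definable over the infinite binary tree, and so is the truth of any sentence. Aperiodicity and $\rho\le k$ are themselves expressed by sentences. The claim follows from Rabin's theorem that the MSO theory of the infinite binary tree is decidable [31]. ∎

In a uniformly recurrent dendric word over $\Sigma$, every factor has exactly $|\Sigma|$ return words [3]. For $|\Sigma|\ge2$, these words are aperiodic, and they form a definable subclass of the words with $\rho\le|\Sigma|$. The same holds for the Sturmian and the Arnoux–Rauzy words. So each of these classes has a decidable first-order theory with factor equality. For the Sturmian words, decidability with order, letters and factor equality already follows from [12].

## 9 Lower Bounds

The measures $\delta$ and $\gamma$ differ by at most a logarithmic factor [16], but they behave very differently here. Our construction uses runs of exponentially growing lengths, which also separate the two measures in [16].

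**Theorem 9.1.** *Over a five-letter alphabet, consider the documents with $\delta\le21$.*

1. *There is a fixed Boolean generalised core spanner whose non-emptiness problem on SLPs for these documents is NP-hard.*
2. *Satisfiability of generalised core spanners over these documents is undecidable.*

*Proof.* Let $Z_0=\mathtt c$ and $Z_i=Z_{i-1}\,\mathtt a^{3^{i-1}}Z_{i-1}$, so that $|Z_i|=3^i$. Given a list of *entries* $(t_1,i_1),\dots,(t_m,i_m)\in\{+,-\}\times[n]$, put $n_0=3^n$ and $n_j=2n_{j-1}+3^{i_j-1}$, and let
$$D=Z_n\ \#\ \mathtt a^{n_0}\,t_1\,\mathtt a^{n_1}\cdots t_m\,\mathtt a^{n_m}\ \#.$$
An SLP of size $O(n+m)$ for $D$ is easy to compute.

We count the factors of length $\ell$.

- If $3^{j-1}<\ell\le3^j$ and $j\le n$, then $Z_n$ is a concatenation of blocks $Z_j$ and $\mathtt a^{3^j}$. So it has at most $4\cdot3^j\le12\ell$ factors of length $\ell$.
- At most $\ell$ factors contain the first $\#$.
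- Behind it, the runs with $n_j\le\ell$ and their delimiters occupy at most $4\ell$ letters, so at most $4\ell$ factors start there.
- Every remaining factor contains at most one letter other than $\mathtt a$. There are at most $3\ell+1$ such factors.

Hence $\delta(D)\le21$.

The maximal $\mathtt a$-runs in $Z_n$ have the lengths $3^{i-1}$ for $i\in[n]$, and we let such a run represent $i$. Formulas can compare the lengths of $\mathtt a$-runs. They can also say that an entry *names* a run $u$ of $Z_n$: the run of the entry equals $rru$, where $r$ is the preceding run.

(1) Encode a 3-CNF formula with $n$ variables by listing its literals, clause by clause. Clause boundaries are definable by counting signs modulo 3. An occurrence $p$ of $\mathtt c$ encodes the assignment in which variable $i$ is true if and only if $p$ lies in the second copy of $Z_{i-1}$ within the surrounding $Z_i$. All $2^n$ assignments arise in this way.

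Variable $i$ is true at $p$ exactly if the nearest maximal run to the left of $p$ of length at least $3^{i-1}$ exists and has length exactly $3^{i-1}$. This is definable from $p$ and a run representing $i$. So a fixed sentence says that some $p$ satisfies every clause.

(2) Interpret a directed graph in an arbitrary document. Its vertices are the maximal $\mathtt a$-runs before the first $\#$, up to equality. There is an edge $(u,u')$ if, for some odd $j$, the entries $j$ and $j+1$ name $u$ and $u'$. Every non-empty finite directed graph arises from one of the documents above. Hence finite satisfiability of first-order sentences over graphs, which is undecidable by Trakhtenbrot's theorem, reduces to our problem. ∎

## 10 Conclusion

On documents of bounded return number, the full spanner algebra has fixed-parameter tractable evaluation on SLPs, constant-delay enumeration and decidable static analysis. This includes all documents with small attractors, and hence those with small LZ77 parses or few Burrows–Wheeler runs. Bounded substring complexity is not enough.

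We have not shown that a bounded return number is necessary. Theorem 6.3 applies to every document that has a $K$-decomposition, and it would be interesting to find a decomposition with nearly minimal $K$ when $\rho$ is large. Another question is whether reversal of factors, and with it palindromes, can be added to the logic.

## References

[1] F. Abu Zaid, E. Grädel, F. Reinhardt. Advice automatic structures and uniformly automatic classes. CSL 2017.

[2] N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. Proc. AMS, 1965.

[3] V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone. Acyclic, connected and tree sets. Monatsh. Math., 2015.

[4] V. Bruyère, G. Hansel, C. Michaux, R. Villemaire. Logic and $p$-recognizable sets of integers. Bull. Belg. Math. Soc., 1994.

[5] T. Colcombet, C. Löding. Transforming structures by set interpretations. LMCS, 2007.

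[6] B. Courcelle. The monadic second-order logic of graphs I. Inf. Comput., 1990.

[7] F. Durand. A characterization of substitutive sequences using return words. Discrete Math., 1998.

[8] R. Fagin, B. Kimelfeld, F. Reiss, S. Vansummeren. Document spanners: a formal approach to information extraction. J. ACM, 2015.

[9] D. D. Freydenberger, M. Holldack. Document spanners: from expressive power to decision problems. Theory Comput. Syst., 2018.

[10] D. D. Freydenberger, B. Kimelfeld, L. Peterfreund. Joining extractions of regular expressions. PODS 2018.

[11] D. D. Freydenberger, L. Peterfreund. The theory of concatenation over finite models. ICALP 2021.

[12] P. Hieronymi, D. Ma, R. Oei, L. Schaeffer, C. Schulz, J. Shallit. Decidability for Sturmian words. LMCS, 2024.

[13] T. I. Longest common extensions with recompression. CPM 2017. arXiv:1611.05359.

[14] A. Jeż. Faster fully compressed pattern matching by recompression. ACM Trans. Algorithms, 2015.

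[15] D. Kempa, N. Prezza. At the roots of dictionary compression: string attractors. STOC 2018.

[16] T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. IEEE Trans. Inf. Theory, 2023.

[17] M. Lohrey. Algorithmics on SLP-compressed strings: a survey. Groups Complex. Cryptol., 2012.

[18] M. Lohrey. Ranked MSO-enumeration over compressed words. arXiv:2606.03947, 2026.

[19] M. Lohrey, M. L. Schmid. MSO-enumeration over SLP-compressed unranked forests. TheoretiCS, 2026.

[20] G. S. Makanin. The problem of solvability of equations in a free semigroup. Mat. Sbornik, 1977.

[21] M. Muñoz. Dynamic direct (ranked) access of MSO query evaluation over SLP-compressed strings. arXiv:2603.13058, 2026.

[22] M. Muñoz, C. Riveros. Constant-delay enumeration for SLP-compressed documents. ICDT 2023.

[23] W. Plandowski. Testing equivalence of morphisms on context-free languages. ESA 1994.

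[24] W. Plandowski, W. Rytter. Application of Lempel–Ziv encodings to the solution of word equations. ICALP 1998.

[25] L. Schaeffer, J. Shallit. String attractors for automatic sequences. arXiv:2012.06840.

[26] M. L. Schmid, N. Schweikardt. Spanner evaluation over SLP-compressed documents. PODS 2021.

[27] M. L. Schmid, N. Schweikardt. Query evaluation over SLP-represented document databases with complex document editing. PODS 2022.

[28] M. L. Schmid, N. Schweikardt. Refl-spanners: a purely regular approach to non-regular core spanners. LMCS, 2024.

[29] J. Shallit. *The Logical Approach to Automatic Sequences.* Cambridge University Press, 2022.

[30] T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII technical report, 2003.

[31] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. Trans. AMS, 1969.

## Appendix

### A Proofs Omitted in Section 4

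**Proof of Lemma 4.2.** Fix a factor $u$. Each complete return word of $u$ has an occurrence that contains an attractor letter. So it suffices to show that a given letter occurrence lies in at most three distinct complete return words.

Let $i_1<\dots<i_t$ be the occurrences of $u$ that contain this letter. If $t=0$, at most one pair of consecutive occurrences surrounds it. Otherwise, the relevant pairs are the one ending in $i_1$, the one starting in $i_t$, and the pairs $(i_j,i_{j+1})$. We show that the latter all give the same word.

Two adjacent differences $p=i_{j+1}-i_j$ and $q=i_{j+2}-i_{j+1}$ are periods of $u$ with $p+q<|u|$. By the theorem of Fine and Wilf [2], $g=\gcd(p,q)$ is a period of $u$. Then $g$ is also a period of $D[i_j,\,i_{j+2}+|u|\rangle$, so $u$ occurs at $i_j+g$ and at $i_{j+1}+g$. Hence $p=q=g$. All these pairs therefore have the same return word, a prefix of $u$. ∎

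**Proof of Proposition 4.3.** The alphabet consists of the *ordinary* letters $\mathtt a,\mathtt b,\mathtt c,\mathtt e$ and the *special* letters $\vdash,\#,\dashv$. Number them $1,\dots,7$, and define the *block* of letter $i$ as
$$h(i)=y\ \mathtt{b\,aaaa\,b}\ \mathtt{aaababbbaa}\ \mathtt b\ (\mathtt{ab})^i(\mathtt{bb})^{7-i}\ y,$$
where $y=\mathtt a$ if $i$ is ordinary and $y=\mathtt b$ otherwise. The blocks are distinct, have a common length $\ell$, and contain all words of length 3 over $\{\mathtt a,\mathtt b\}$. In a concatenation of blocks, $\mathtt{aaaa}$ occurs only at one fixed offset of each block.

Let $h'$ be $h$ with $\mathtt c,\mathtt e$ in place of $\mathtt a,\mathtt b$ in the images. Put
$$\mathcal D_0=\{{\vdash}\mathtt a\#\mathtt c{\dashv},\ {\vdash}\mathtt b\#\mathtt c{\dashv}\},\qquad \mathcal D_{n+1}=\{{\vdash}\,h(U)\,\#\,h'(V)\,{\dashv}\ :\ U,V\in\mathcal D_n\}.$$
Then $\mathcal D_n$ consists of $2^{2^n}$ words of a common length $O((2\ell)^n)$. Each has two *halves*, over $\{\mathtt a,\mathtt b\}$ and over $\{\mathtt c,\mathtt e\}$. It remains to bound the return numbers.

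Let $u$ occur at least twice in ${\vdash}h(U)\#h'(V){\dashv}$. By symmetry, we may assume that all its occurrences lie in $h(U)$.

*Case $|u|<2\ell$.* Each occurrence lies in the image of three consecutive letters of $U$. At most nine such windows contain a special letter. Unless $U\in\mathcal D_0$, any other window recurs in every block of its half of $U$. So within the image of each half, $u$ either occurs a bounded number of times or recurs at distances at most $2\ell^2$. Hence its number of return words is at most an absolute constant.

*Case $|u|\ge2\ell$.* All occurrences are aligned with the blocks in the same way. So $u=y\,h(X)\,z$, where $X$ is non-empty, $y$ is a proper suffix of a block, and $z$ is a proper prefix of a block. If $X$ contains a special letter, or $y$ ends with $\mathtt b$, or $z$ begins with $\mathtt b$, then $u$ has at most three occurrences.

Otherwise $X$ lies in one half of $U$. A non-empty $z$ requires the next letter to be ordinary, and so to be one of the two letters of that half. Either $z$ determines this letter, and we append it to $X$, or $z$ merely excludes an occurrence of $X$ at the very end of the half. The same applies to $y$ on the left. Thus the occurrences of $u$ correspond to a run of consecutive occurrences of one factor of $U$, and $u$ has at most $\rho(U)$ return words.

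By induction on $n$, the return numbers are bounded by a constant. ∎

### B Proof Omitted in Section 5

**Proof of Lemma 5.6.** By Lemma 5.5 and Fact 4.1(a), it suffices to spend time polynomial in $s$ and $k$ at each node. We store each word of the dictionary at $v$ as an interval of $F_v$. We store $F_v$ by a grammar with the non-terminals of the given SLP, in which every right-hand side has at most two non-terminals and at most eight terminals. Non-terminals may derive $\varepsilon$.

One pass over this grammar finds a pair $ab$ with $a\ne b$ in the dictionary, or shows that the node is a leaf. A lower child shares the grammar of its parent. For the upper child, we let each non-terminal derive the inner word of its old value, or $\varepsilon$ if that value has no cut.

Consider a rule for $A$ with $t\le8$ terminals. The inner pieces of the value of $A$ are the inner pieces of the values of the non-terminals on its right-hand side, together with additional pieces. An additional piece either consists of terminals of the rule only, or contains the first or last piece of one of these non-terminals. There are at most $t/2$ of the first kind and at most 4 of the second. So the new rule again has at most $t/2+4\le8$ terminals.

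For each non-terminal, we compute bottom-up the length of its value, its first and last letter, its number of cuts, and its first and last cut. These data locate the additional pieces. We name them consistently by Fact 4.1(c), and we obtain their expansion lengths by summing along the grammar.

The same data allow us to convert, by a descent in the grammar, between positions of $F_v$ and ranks of cuts. So for each word $W$ of the dictionary, we find its first and last piece as intervals of $F_v$, and its inner word as an interval of $F'$. The distinct inner pieces of $W$ correspond to the distinct letters in the latter interval, and a further pass over the grammar finds one occurrence of each. Removing duplicates by Fact 4.1(c) gives both dictionaries and all recipes. The same conversion yields the lower and upper point of any given point, and hence the code of any given position. ∎
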